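\documentclass[12pt]{amsbook}
\usepackage{amssymb}
\renewcommand{\thesection}{\arabic{chapter}.\arabic{section}}
\numberwithin{equation}{chapter}
\newtheorem{thm}{Theorem}[chapter]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\R{\mathbb R}\def\C{\mathbb C}\def\F{\mathcal F}
\def\B{\mathcal B}\def\D{\mathcal D}\def\K{\mathcal C}
\def\e{\epsilon}\def\s{\sigma}\def\om{\omega}
\def\uk{\underline k}\def\nm{|\!|\!|}
\def\la{\langle}\def\ra{\rangle}

\begin{document}

\begin{center}
{\bf\Large ANALYTICITY OF THE MASS SHELL\\ IN NON-RELATIVISTIC QED\\[1mm]
AT ARBITRARY COUPLING}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
We study the ground state energy $E(g,p)$ of a spinless non-relativistic
charge of mass 1, coupled with strength $g$ to the quantized electromagnetic
field, at total momentum $p$. The ultraviolet cutoff is fixed, and there is no
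infrared cutoff. We prove the following.

\smallskip\noindent
(1) For every $g$, the function $E(g,\cdot)$ is real analytic in the ball
$|p|<1$, except possibly at countably many values of $|p|$.

\smallskip\noindent
(2) For every $g$, $E$ is jointly real analytic near $(g,0)$. The renormalized
mass exists, is finite, and is an analytic function of $g$ on all of $\R$.

\smallskip\noindent
(3) For small $g\neq0$ there are no exceptional values, and $E$ is analytic on
a ball of radius larger than 1. In this ball the dressed ground state is
unique, and a ground state exists in Fock space only for $p=0$.

\smallskip\noindent
The best previous regularity result was $C^2$, for small $g$ and $|p|<1/3$.

\tableofcontents

\chapter{INTRODUCTION}

A charge coupled to the photon field has a conserved total momentum $p$, so its
hamiltonian decomposes into fibres $H(g,p)$. The bottom $E(g,p)$ of their
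spectra is the mass shell of the dressed particle. It is not isolated, and for
a moving charge it is not an eigenvalue. Ordinary perturbation theory therefore
does not apply.

\section{Physical motivation and main results}

The gradient of $E$ is the velocity of the dressed particle, and its curvature
at $p=0$ defines the renormalized mass. Chen \cite{ch1} proved that $E$ is
$C^2$ for small $g$ and $|p|\le p_c$, with some $p_c\ge\frac1{20}$. This leaves
three questions.

(1) How smooth is $E$? We show that it is real analytic.

(2) Must the coupling be small? We show that it need not be, apart from a
countable set of values of $|p|$ which stays away from 0.

(3) How large can $p_c$ be? For small $g\ne0$ we obtain $p_c>1$. The Cherenkov
threshold thus lies above the value 1 suggested in \cite{ch1}.

The precise statements are in Chapter~\ref{main}.

\section{Techniques}

We use the dressing transformation and the shell-by-shell construction of
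Fr\"ohlich and Pizzo \cite{fr,pi,cfp}; see \cite{bdh} for a version of the
latter with complex parameters. Readjusting parameters at each scale is taken
from \cite{bfs}. That the marginal coupling equals the velocity is the
Ward--Takahashi identity of \cite{ch1}. The idea of deriving non-perturbative
infrared bounds from lower bounds on $E$ is due to Hasler and Siebert
\cite{hs1,hs2}.

Three ingredients are added here. Differentiability of $E$ at a single point is
shown to force a spectral gap at all small scales, for any $g$. A complex
iteration with matrix-valued counterterms then continues the energy
analytically, even when the ground state is degenerate. Finally, a sharpened
diamagnetic inequality bounds the mass from above.

\section{Related results}

For small $g$, the $C^2$ property on $|p|<1/3$ and the existence of the
renormalized mass are due to Bach, Chen, Fr\"ohlich, Pizzo and Sigal
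\cite{bcfs,ch2,fp}; the paper \cite{ch2} includes spin. Analyticity at small
coupling was known for the Nelson model \cite{ah} and for a neutral atom
\cite{ffs}.

For arbitrary $g$, Hasler and Herbst \cite{hh} excluded Fock ground states at
points where $\nabla E$ exists and is nonzero. Hasler and Siebert constructed a
ground state at $p=0$ \cite{hs1}, and dressed ground states for almost every
$|p|<1$ \cite{hs2}. Uniqueness at $p=0$ is due to Hiroshima \cite{hi}.
Futakuchi \cite{fu} recently proved lower bounds on the mass for all $g$. He
defines it by a $\limsup$, since its existence was not known, and notes that no
general upper bound was known either.

\chapter{THE MODEL HAMILTONIAN}

\section{The physical system}

Let $\F$ be the photon Fock space over $L^2(\R^3\times\{1,2\})$, with vacuum
$\Omega$, energy $H_f$ and momentum $P_f$. We suppress the polarization index
and include its sum in $\int dk$. The operators $a(h)=\int h\,a\,dk$,
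$a^*(h)=\int h\,a^*dk$ and $\phi(h)=a(h)+a^*(h)$ are taken linear in $h$.
Products of vectors in $\C^3$ are bilinear.

Let $\kappa\not\equiv0$ be a bounded real function supported in $[0,\Lambda]$.
This covers the sharp cutoff and the smooth one of \cite{ch1}. With real
polarization vectors $\varepsilon(k)$, put
$G(k)=\kappa(|k|)|k|^{-1/2}\varepsilon(k)$, $A=\phi(G)$, and
\[
H(g,p)=\tfrac12X^2+H_f,\qquad X=p-P_f-gA,\qquad E(g,p)=\inf{\rm spec}\,H(g,p).
\]
We often omit $g$. All hamiltonians are understood as closed forms on
$Q=D(|P_f|)\cap D(H_f^{1/2})$. The operator domain of $H(p)$ is $D(P_f^2+H_f)$,
and the standard pull-through formula
\begin{equation}\label{pull}
(H(p-k)+|k|-\lambda)a(k)\psi=a(k)(H(p)-\lambda)\psi+gG(k)\cdot X\psi
\end{equation}
holds for a.e.\ $k$ if $\psi$ and $H(p)\psi$ lie in $Q$; cf.\ \cite{hs1}. Both
facts remain true when a set of photon momenta is removed.

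\section{Elementary properties of the energy}

The function $E$ is radial in $p$ and even in $g$. Moreover $E(p)-p^2/2$ is
concave, being an infimum of affine functions. The diamagnetic inequality
$E(p)\ge E(0)$ holds for all $g$ (see \cite{hi} or Chapter~\ref{zero}).

Hence, for a unit vector $\psi$, the quantity $2(\la H(p)\ra_\psi-E(0))$ has
the form $|p-y|^2+b$ with $b\ge0$. Its square root is 1-Lipschitz in $p$, and
so is the infimum $\gamma(p)=\sqrt{2(E(p)-E(0))}$. Thus
\begin{equation}\label{lip}
E(p)-E(p')\le\gamma(p)|p-p'|,\qquad\gamma(p)\le|p|.
\end{equation}
We call $p$ {\bf subluminal} if, for some $\delta\in(0,\frac14)$,
\begin{equation}\label{sub}
E(p-k)\ge E(p)-(1-4\delta)|k|\qquad\text{for all }k\in\R^3 .
\end{equation}
By \eqref{lip}, every $p$ with $|p|<1$ is subluminal, for every $g$.

\section{Dressing}

Let $f$ have compact support and satisfy $|f|\le C|k|^{-3/2}$. Put $F=gG+kf$,
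$c_f=\int(2gGf+kf^2)\,dk$, $e_f=\int|k|f^2dk$, and
\[
H^f(p)=\tfrac12\big(p-c_f-P_f-\phi(F)\big)^2+H_f+\phi(|k|f)+e_f .
\]
For real $f\in L^2$, this is $H(p)$ conjugated by the Weyl operator which
shifts $a$ to $a+f$. Approximating $f$ by $f1_{|k|>\s}$ shows that
$\inf{\rm spec}\,H^f(p)=E(p)$ for every real $f$. The relevant choice is
\[
f_v=\frac{g\,v\cdot G}{|k|-v\cdot k},\qquad|v|<1,
\qquad\text{for which}\quad v\cdot F=|k|f_v .
\]

\chapter{STATEMENT AND DISCUSSION OF THE MAIN THEOREMS}\label{main}

A subluminal $p$ is called {\bf regular} if
$E(p+q)=E(p)+v\cdot q+O(|q|^{3/2})$ for some $v$. The dressed hamiltonian is
then $\widehat H=H^{f_v}(p)$. A regular $p$ is called {\bf simple} if $E(p)$ is
a simple eigenvalue of $\widehat H$.

\begin{thm}\label{T1}
Let $g\in\R$ be arbitrary.

{\rm(a)} Apart from at most countably many values of $|p|$, the function
$E(g,\cdot)$ is real analytic near every subluminal $p$.

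{\rm(b)} At every regular $p$, $E(g,p)$ is an eigenvalue of $\widehat H$ of
finite multiplicity. If $g\neq0$ and $\kappa=1$ near $0$, then $H(g,p)$ has a
ground state if and only if $\nabla_pE(g,p)=0$.
\end{thm}

\begin{thm}\label{T2}
The set $\mathcal U=\{(g,p):p\text{ is simple}\}$ is open, and $E$ is jointly
real analytic on it. There are $g_*,c_*>0$, depending on $\kappa$, such that
\[
\mathcal U\ \supset\ \big(\R\times\{0\}\big)\ \cup\
\{(g,p):|g|<g_*,\ |p|<1+c_*g^2\}.
\]
Let $E_{\rm ir}$ be the energy obtained on replacing $\kappa$ by
$\kappa\min(1,|k|/\s_{\rm ir})$, as in \cite{ch1}. Each point of $\mathcal U$
has a complex neighbourhood to which $E_{\rm ir}$ extends holomorphically for
all small $\s_{\rm ir}$, and on which $E_{\rm ir}\to E$ uniformly as
$\s_{\rm ir}\to0$. At its real points, $E_{\rm ir}$ is a simple eigenvalue of
the regularized hamiltonian on $\F$.
\end{thm}

\begin{thm}\label{T3}
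Let $\beta_\kappa=\||k|^{-1/2}G_1\|$. For all $g$ and $p$,
\begin{equation}\label{quad}
E(g,p)\ge E(g,0)+\frac{p^2}{2+4\big(\sqrt{E(g,p)}+|g|\beta_\kappa\big)^2}.
\end{equation}
The renormalized mass $m(g)=1/\partial_{|p|}^2E(g,0)$ is real analytic on $\R$,
and
\[
1\le m(g)\le1+2\big(\sqrt{E(g,0)}+|g|\beta_\kappa\big)^2\le1+Cg^2 .
\]
\end{thm}

\begin{cor}\label{C}
Let $\kappa=1$ near $0$. For every $g\neq0$ there is $p_c(g)>0$, with
$p_c(g)>1$ for small $g$, such that on $|p|<p_c(g)$ the energy is analytic, the
dressed ground state is unique, and $H(g,p)$ has a ground state if and only if
$p=0$.
\end{cor}

\section{Discussion}

Recall that $E$ is even in $g$ and that $E(0,p)=p^2/2$ for $|p|<1$.
Theorem~\ref{T2} therefore gives
\[
|\partial_p^\alpha(E_{\rm ir}-p^2/2)|\le C^{|\alpha|+1}\alpha!\,g^2
\]
for every multiindex $\alpha$, on any ball $|p|\le p_c<1$, uniformly in small
$g$ and $\s_{\rm ir}\ge0$. The corresponding bound in \cite{ch1} is
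$O(g^{1/6})$ for $|\alpha|\le2$.

One would like the exceptional set in Theorem~\ref{T1}(a) to be empty for every
$g$. We prove this only for small $g$ and $|p|<1+c_*g^2$. At large $g$ we
cannot rule out crossings of levels at $p\ne0$. We do not treat spin, nor the
rate at which the undressed eigenvectors diverge.

\section{The proof idea}

After dressing, photons below the scale $\s$ couple to the deviation of the
velocity from $v=\nabla E(p)$. A lower bound on $E$ near $p$ makes this
deviation small on states of low energy. So the interaction is weak at small
scales, however large $g$ is (Chapter~\ref{real}).

We start a complex iteration at such a scale. In each step, the energy and
velocity of the $d$ lowest states are tuned to zero by $d\times d$
counterterms, which depend analytically on $(g,p)$ (Chapter~\ref{cplx}). If
$d=1$, the counterterms merely determine $E$ and $v$. If $d>1$, their traceless
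parts vanish either at isolated radii or identically. This is the source of the
countable exceptional set.

\chapter{DECOMPOSITION INTO SHELLS}

Fix a function $\nu$ with $c_\nu|k|\le\nu(k)\le|k|$, $c_\nu>0$. Except in
Chapter~\ref{small}, it is $\nu=|k|$. Let $\F_\s$ be the Fock space of photons
with $\nu(k)>\s$. We embed it in $\F_{\s'}$, $\s'<\s$, by tensoring with the
vacuum. Define $H^f_\s(p)$ on $\F_\s$ by omitting the other photons from $P_f$,
$H_f$ and $\phi$, while keeping the numbers $c_f,e_f$. Write $H_\s=H_\s^0$.

For real $f$ and $\psi\in\F_\s$, the expectations of $H^f$ and $H^f_\s$ differ
by $\frac12\|F1_{\nu\le\s}\|^2\|\psi\|^2$. Hence
\begin{equation}\label{low}
H_\s^f(p)\ge E(p)-\tfrac12\|F1_{\nu\le\s}\|^2\ge E(p)-C\s^2 .
\end{equation}
Since $\bigcup_{\s>0}(\F_\s\cap Q)$ is dense in $Q$, we also have
$\inf{\rm spec}\,H^f_\s(p)\to E(p)$ as $\s\to0$. Undoing the dressing gives a
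unitary equivalence
\begin{equation}\label{undress}
H^f_\s(p)\cong H_\s(p-c')+e',\qquad c',e'=O(\s)\text{ independent of }p .
\end{equation}

For $\xi=(q,w)\in\C^3\times\C$ and given $z,v$, put
\[
L_\s(\xi)=H^f_\s(p+q)-z-v\cdot q+w,\qquad\Gamma(\xi)=\nabla_qL_\s(\xi).
\]
Then $L_\s(\xi+(q',0))=L_\s(\xi)+q'\cdot\Gamma(\xi)+q'^2/2$.

Consider the shell $\s'<\nu\le\s$, where $\s'\ge0$, and suppose that $f=f_v$ on
it. A subscript $s$ refers to its photons. To a configuration
$\uk=(k_1,\dots,k_m)$ in the shell we attach
\begin{equation}\label{zeta}
\zeta=(-k,\ \om-v\cdot k),\qquad k=\textstyle\sum k_i,\quad\om=\sum|k_i|,
\quad t=(\s+\om)^{1/2}.
\end{equation}
Let $\widetilde L(\xi)$ and $\widetilde\Gamma$ act on this configuration as
$L_\s(\xi+\zeta)$ and $\Gamma(\xi+\zeta)$. Expanding the square and using
$v\cdot F=|k|f$, we obtain
\begin{equation}\label{shell}
\begin{gathered}
L_{\s'}(\xi)=\widetilde L(\xi)+W,\\
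W=-\widetilde\Gamma\cdot\phi_s(F)+\tfrac12\phi_s(F)^2
+\tfrac12\big(a_s(k\cdot F)-a_s^*(k\cdot F)\big).
\end{gathered}
\end{equation}

\begin{lm}\label{dom}
Let $\|\cdot\|_{\uk}$ be a measurable family of norms on $\F_\s\cap Q$ which
changes by at most a bounded factor when one photon is added to $\uk$. Put
$\nm\Psi\nm^2=\sum_m\int\|\Psi_m(\uk)\|_{\uk}^2d\uk$. If $|h|\le C|k|^{-1/2}$,
then
\[
\nm t^{-1}a_s^\sharp(h)\Psi\nm\le C\s^{1/2}\nm\Psi\nm,\qquad
\nm t^{-2}\phi_s(h)^2\Psi\nm\le C\s\nm\Psi\nm .
\]
\end{lm}

\begin{proof}
Let $\psi_m(\uk)=\|\Psi_m(\uk)\|_{\uk}$. The norm of $(a_s^\sharp(h)\Psi)(\uk)$
is at most $C(a_s^\sharp(|h|)\psi)(\uk)$. On the shell,
$\int|h|^2/|k|\le C\s$ and $\int|h|^2\le C\s^2$. The usual bounds therefore
give $\|t^{-1}a_s^\sharp(|h|)\|\le C\s^{1/2}$. For the second inequality, apply
the first once more with the norms $t^{-1}\|\cdot\|_{\uk}$.
\end{proof}

\chapter{THE BOTTOM OF THE SPECTRUM AT REAL MOMENTA}\label{real}

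Let $p$ satisfy \eqref{sub}, and let $E$ be differentiable at $p$, with
gradient $v$. Then $|v|\le1-4\delta$. We take $f=f_v$ and $z=E(p)$, and write
$L_\s(q)=L_\s(q,0)$, $L_\s=L_\s(0)$. Constants depend only on $\delta$,
$c_\nu$, $\Lambda$, and bounds for $|\kappa|,|g|,|p|$. Define
\[
\Delta(q)=E(p+q)-E(p)-v\cdot q,\qquad
\mu(r)=r^2+\sup_{|q|\le r}|\Delta(q)| .
\]
Then $\mu(r)=o(r)$, and $\Delta(q)\le q^2/2$ by concavity. Define $R=R(\s)$ and
$\e=\e(\s)$ by
\[
\mu(R)=\s,\qquad\e^2=\sup_{0<r\le R}\mu(r)/r .
\]
Thus $\e$ decreases to 0 with $\s$, and $R\le\s^{1/2}\le\s/R\le\e^2$. At a
regular point, $R\ge c\s^{2/3}$ and $\e\le C\s^{1/6}$, with constants depending
on the $O(|q|^{3/2})$ bound. We assume $\e\le\e_*$, a small constant. Min-max
values are denoted by $\lambda_j(\cdot)$.

\section{Soft photons are weakly coupled}

\begin{lm}\label{weak}
Let $\zeta=(-k,\om-v\cdot k)$ with $|k|\le\om$, and let $s=\s+\om$. Then
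$T(\zeta):=L_\s(\zeta)+\s\ge4\delta\om+\s-C\s^2$, and for unit vectors $e$,
\begin{equation}\label{vel}
\pm e\cdot\Gamma(\zeta)\le C\min\{R^{-1},(1+s)^{1/2}s^{-1}\}\,T(\zeta).
\end{equation}
For real $|q|\le cR$ and any shell $\s'<\nu\le\s$,
\begin{gather}
\pm W\le C\e\,(\widetilde L(q)+\s),\label{form}\\
\lambda_1(L_\s(q))=\Delta(q)+O(\e\s).\label{l1}
\end{gather}
\end{lm}

\begin{proof}
The lower bound on $T$ follows from \eqref{sub} and \eqref{low}. Together with
$\Gamma(\zeta)^2\le C(T(\zeta)+1)$, it gives the second bound in \eqref{vel}.
That implies the first if $\om\ge R/2$. If $\om\le R/2$ and $|q|=R/2$, then
\eqref{low} gives
\[
L_\s(\zeta)+q\cdot\Gamma(\zeta)+q^2/2\ge-\mu(R)-C\s^2 .
\]
So $-q\cdot\Gamma(\zeta)\le L_\s(\zeta)+3\s$, which proves \eqref{vel}.

By \eqref{vel}, the norms $\la u,T(\zeta)u\ra^{1/2}$ satisfy the hypothesis of
Lemma~\ref{dom}. The minimum in \eqref{vel} is at most $C\e\s^{-1/2}t^{-1}$;
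for $s\le1$, take the geometric mean of its two entries. Hence, at $q=0$,
\[
|\la\Psi,\widetilde\Gamma\cdot\phi_s\Psi\ra|\le
C\e\s^{-1/2}\nm\Psi\nm\,\nm t^{-1}\phi_s\Psi\nm\le C\e\nm\Psi\nm^2 .
\]
The other terms of $W$ are bounded by $C\s t^2$. For $q\ne0$, $W$ acquires the
term $-q\cdot\phi_s$, which is bounded by $CRt^2$. Also
$\widetilde L(q)+\s\ge\frac12(\widetilde L(0)+\s)$ by \eqref{vel}. This proves
\eqref{form}.

The bounds on $T$ and $\Gamma$ also give
\begin{equation}\label{fib}
L_\s(\zeta+(q,0))+\s\ge
\begin{cases}2\s,&\om\ge\s/\delta,\\
(1-C\e)(L_\s(q)+\s),&\om\le\s/\delta.\end{cases}
\end{equation}
Now \eqref{form} with $\s'=0$ yields
\[
\Delta(q)+\s\ge(1-C\e)\min\{2\s,\ \lambda_1(L_\s(q))+\s\}.
\]
Since $\Delta(q)\le\s/2$, this is the upper bound in \eqref{l1}. The lower
bound is \eqref{low}.
\end{proof}

\section{The gap}

\begin{lm}\label{hvz}
$L_\s$ has no essential spectrum below $3\delta\s$.
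\end{lm}

\begin{proof}
We use a compactness argument in the manner of \cite{ge}. Suppose the claim is
false. By \eqref{undress}, some $H_\s(p')$ has a point $\lambda$ of essential
spectrum such that $H_\s(p'-k)+|k|-\lambda\ge c\s$ whenever $\nu(k)>\s$. Choose
orthonormal $\psi_i$ with spectral support in $[\lambda-1/i,\lambda+1/i]$.

The photon number $N$ is at most $H_f/\s$. So $\la N\ra_{\psi_i}$ is bounded,
and $N^{1/2}(H_\s(p')-\lambda)\psi_i\to0$. By \eqref{pull},
\[
a(k)\psi_i=G(k)\cdot B(k)\psi_i+o(1)\quad\text{in }L^2(dk;\F_\s),
\]
where $B(k)$ is bounded and norm continuous in $k$. Approximate $G\cdot B$ in
$L^2(dk)$ by an operator-valued simple function. This gives a
finite-dimensional one-photon subspace such that, for large $i$, the mean
number of photons of $\psi_i$ orthogonal to it is at most $\frac12$. As
$\la N\ra_{\psi_i}$ is bounded, $\psi_i$ cannot tend weakly to 0. This is a
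contradiction.
\end{proof}

From now on, $\s$ is a power of 2.

\begin{prp}\label{gap}
There is an integer $d=d(p)\ge1$ with the following properties.

{\rm(a)} $|\lambda_j(L_\s)|\le C\e\s$ for $j\le d$, whenever $\e(\s)\le\e_*$.

{\rm(b)} $\lambda_{d+1}(L_\s)\ge2\delta\s$ for all sufficiently small $\s$.

{\rm(c)} If $p$ is regular, then $d=\dim\ker(\widehat H-E(p))$.
\end{prp}

\begin{proof}
Let $\ell_j(\s)=\min\{\lambda_j(L_\s)/\s,3\delta\}\ge-C\s$, and take
$\s'=\s/2$. On nonempty configurations, $\widetilde L\ge3\delta\s/2$. So
\eqref{form} and the min-max principle give
\begin{equation}\label{rec}
|\ell_j(\s/2)-\min\{2\ell_j(\s),3\delta\}|\le C_1\e(\s).
\end{equation}
If $\ell_j(\s)\ge2C_1\e(\s)$ at one scale, then $\ell_j$ grows by a factor of
at least $\frac32$ per step until it is near $3\delta$, and it converges to
$3\delta$. Let $d$ be the number of $j$ for which this never happens. Then
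$d\ge1$ by \eqref{l1}, and $d<\infty$ by Lemma~\ref{hvz}. This proves (a) and
(b).

Let $P_\s$ be the spectral projection for the $d$ lowest eigenvalues. By
\eqref{fib}, $\widetilde L\ge c\s(1-P_\s\otimes1)-C\e\s$ for small $\s$. If
$\s'=\s/2$, we may replace the last $1$ by the vacuum projection. Then
\eqref{form} gives $\|P_{\s/2}-P_\s\|\le C\e^{1/2}$.

At a regular point these bounds are summable, so $P_\s$ converges to a
projection $P$ of rank $d$. Its range lies in $\ker L_0$, by lower
semicontinuity of the form $L_0=\widehat H-E(p)\ge0$. Conversely, let
$L_0\psi=0$. Taking $\s'=0$ gives
$\|(1-P_\s\otimes1)\psi\|^2\le C\e\|\psi\|^2$. The vacuum projection of the
photons with $\nu\le\s$ tends strongly to 1, so $\psi=P\psi$.
\end{proof}

\section{Points which are not regular}

\begin{lm}\label{pert}
Let $L$ be self-adjoint, with $d$ eigenvalues of size $O(\e\s)$ and the rest of
its spectrum in $[c\s,\infty)$. Let $P$ project onto these eigenvalues. If
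$\pm B\le\beta(L+\s)$, and $\beta,\e$ are small, then for $j\le d$,
\[
\lambda_j(L+B)=\lambda_j(PBP|_{{\rm Ran}P})+O((\beta^2+\e)\s).
\]
\end{lm}

\begin{proof}
For the upper bound, use ${\rm Ran}\,P$ as a trial space. For the lower bound,
the off-diagonal part of $B$ is at least $-\frac14LP^\perp-C\beta^2\s P$. On
${\rm Ran}\,P^\perp$ we have $\frac34L+B\ge c\s/2$, which exceeds $\|PBP\|$.
\end{proof}

\begin{prp}\label{irr}
Suppose that $p$ is as above but not regular. Then $d(p)\ge2$. For fixed $g$,
such points occur for at most countably many values of $|p|$.
\end{prp}

\begin{proof}
Since $0\le E(q)-E(0)\le q^2/2$, we have $p\ne0$. Put $n=p/|p|$. Call a dyadic
$r\le1$ a \emph{record} if $\mu(2^ir)\le2^{3i/2}\mu(r)$ whenever $i\ge0$ and
$2^ir\le1$. As $\mu(r)r^{-3/2}$ is unbounded, there are arbitrarily small
records. They satisfy $r^2\le r^{1/2}\mu(r)$.

Let $K$ be a large power of 8 and $r$ a small record. Choose
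$\s\in[K\mu(r),2K\mu(r))$. Then $R\ge K^{2/3}r$. Let $a_1\le\dots\le a_d$ be
the eigenvalues of $P_\s\,n\cdot\Gamma P_\s$ on ${\rm Ran}\,P_\s$. By
\eqref{vel} and Lemma~\ref{pert}, for $|x|\le r$ the $d$ lowest eigenvalues of
$L_\s(xn)$ are the numbers $xa_j$, up to an error $C(K^{-1/3}+K\e)\mu(r)$.

Fix $K$, depending only on the constants, so that for small $r$ this error and
the one in \eqref{l1} add up to less than $\mu(r)/100$. Since $E$ is radial,
$\Delta(q)=\Delta(xn)+O(q^2)$ with $x=|p+q|-|p|$. With
$\bar a=\max(|a_1|,|a_d|)$, we conclude for small $r$ that
\[
|\mu(r')-r'\bar a|\le\mu(r)/50\qquad(r'\le r).
\]
So $\mu(r/2)\ge0.47\mu(r)>2^{-3/2}\mu(r)$, and $r/2$ is again a record. Hence
all small dyadic $r$ are records.

Next, $\Delta(\pm rn)\le r^2/2$ gives $ra_1\le\mu(r)/50$ and
$ra_d\ge-\mu(r)/50$. Therefore $r(a_d-a_1)\ge0.96\mu(r)$, and $d\ge2$.
Moreover,
\begin{equation}\label{split}
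\lambda_d(L_\s(xn))-\lambda_1(L_\s(xn))\ge\frac{\mu(r)}4\ge\frac\s{8K}
\qquad(r/2\le|x|\le r).
\end{equation}

Sort the subluminal points of differentiability into countably many classes.
Within a class, $\delta$, a bound on $|p|$ and $d$ are the same, and so is a
scale $\s_1$ with $\e(\s_1)\le\e_{**}$. Here $\e_{**}\le\e_*$ is a small
multiple of $1/K$. Suppose that $p'=p+xn$ is in the class of $p$, with $x\neq0$
small.

By \eqref{undress}, the operator $L_\s$ belonging to $p'$ is unitarily
equivalent, up to an additive constant, to $L_\s(xn+O(\s))$ belonging to $p$.
By \eqref{vel}, the shift $O(\s)$ moves the $d$ lowest eigenvalues by
$O(\e\s)$. So Proposition~\ref{gap}(a) at $p'$ bounds the left side of
\eqref{split} by $C\e_{**}\s$, a contradiction. Thus $|p|$ is isolated among
the radii of its class. A subset of $\R$ has only countably many isolated
points.
\end{proof}

\chapter{ANALYSIS OF THE FIRST STEP AND OF THE INDUCTION STEP}\label{cplx}

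\section{General framework}

Fix a regular point $\theta_0=(g_0,p_0)$, with velocity $v_0$ and multiplicity
$d$. Let $\s_0$ be a small power of 2, and put
\[
\s_n=2^{-n}\s_0,\quad\eta_n=\s_n^{1/30},\quad\tau_n=\eta_n^{1/2},\quad
r_n=\s_n\eta_n^{-4},\quad\rho_n=\delta\s_n/2 .
\]
Constants may depend on $\theta_0$, but not on $n$ or $\s_0$. Let
$J:\C^d\to\F_{\s_0}$ be an isometry onto ${\rm Ran}\,P_{\s_0}$. We choose it
real, which is possible because $L_{\s_0}$ commutes with complex conjugation.

The parameter $\theta=(g,p)$ ranges over the ball $\Theta\subset\C^4$ of radius
$\s_0^2$ about $\theta_0$. For a $d\times d$ matrix $m$ and a triple $u$ of
such matrices, let $\|u\|=\sup_{|q|\le1}\|u\cdot q\|$ and
\[
|(m,u)|_n=\frac{\max(\|m\|,r_n\|u\|)}{\tau_n\s_n},\qquad
\B_n=\{|(m,u)|_n<1\}.
\]
The counterterms are $x=(M,V)\in\B_{-1}$. Write $\bar M={\rm tr}M/d$, and let
$\hat M=J(M-\bar M)J^*$ act on the factor $\F_{\s_0}$. Define $\bar V,\hat V$
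likewise. Put
\[
z=E(\theta_0)-\bar M,\qquad v=v_0-\bar V .
\]
Then $|v-v_0|\le C\eta_0^{9/2}\le\delta/2$. Take $f=f_{v_0}$ on $|k|>\s_0$ and
$f=f_v$ on $|k|\le\s_0$. Let $Y_n$ be the part of $P_f+\phi(F)$ due to photons
with $\s_n<|k|\le\s_0$. On $\F_{\s_n}$, define
\[
K_n(q,w)=H^f_{\s_n}(g,p+q)-z-v\cdot q+w+\hat M+\hat V\cdot(q-Y_n).
\]
This family is holomorphic in all its parameters. Formula \eqref{shell} holds
for the pair $K_n,K_{n+1}$, with $\Gamma=\nabla_qK_n$. We write $\widetilde K$
in place of $\widetilde L$.

Softer photons enter through the convex cone
\[
\K=\{(-k,\ \om-v_0\cdot k+y):k\in\R^3,\ |k|\le\om,\ y\in\C,\ |y|\le\delta\om\}.
\]
Its last coordinate $w$ satisfies $3\delta\om\le{\rm Re}\,w\le|w|\le3\om$ and
$|\arg w|<\pi/4$. Let
\[
\Sigma_n=\{\zeta\in\K:|w|\ge\rho_n\}\cup\{(0,w):|w|=\rho_n\}.
\]
Let $\zeta'$ be attached by \eqref{zeta} to a configuration in the shell
$\s_{n+1}<|k|\le\s_n$. Since $|v-v_0|\le\delta/2$,
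\begin{equation}\label{cone}
\zeta\in\Sigma_{n+1}\ \Longrightarrow\
\zeta+\zeta'\in\Sigma_{n+1},\quad|w+w'|\ge\max(|w|,ct^2).
\end{equation}
For a nonempty configuration, $(0,w)+\zeta'\in\Sigma_{n+1}$ for all
$|w|\le\rho_{n+1}$.

For $\xi=(q,w)$ within distance 1 of $\K$, we use on $Q$ the norm
\[
\|u\|_\xi^2=\|(P_f-{\rm Re}\,q)u\|^2+\la u,(H_f+1+|w|)u\ra ,
\]
and on $Q^*$ its dual norm $\|\cdot\|_\xi^*$. The field operators are
$H_f^{1/2}$-bounded, and ${\rm Im}\,F$ and $V$ are small. Therefore
$K_n(\xi):Q\to Q^*$ is uniformly bounded, and
\begin{equation}\label{gard}
\begin{gathered}
{\rm Re}\la u,K_n(\xi)u\ra\ge c\|u\|_\xi^2-C\|u\|^2,\\
\|\Gamma(\xi)u\|_\xi^*\le C(1+|w|)^{-1/2}\|u\|_\xi .
\end{gathered}
\end{equation}

\section{The induction hypotheses}

Whenever they exist, define
\[
\Pi_n(q)=\frac1{2\pi i}\oint_{|w|=\rho_n}K_n(q,w)^{-1}dw,\qquad
Z_n(q)=K_n(q,0)\Pi_n(q),
\]
\[
h_n(q)=(J^*\Pi_nJ)^{-1}J^*Z_nJ=m_n+u_n\cdot q+b_n(q),\qquad b_n=O(|q|^2).
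\]
Put $\D_{-1}=\Theta\times\B_{-1}$ and
$\D_n=\{(\theta,x)\in\D_{n-1}:(m_n,u_n)\in\B_n\}$.

\begin{prp}\label{ind}
Let $\s_0$ be small enough. For all $n\ge0$, $(\theta,x)\in\D_{n-1}$ and
complex $|q|\le r_n$, the following hold.

{\rm(i)} $\|K_n((q,0)+\zeta)^{-1}\|\le A_n/|w|$ for $\zeta\in\Sigma_n$, where
$A_n\le2A_0$.

{\rm(ii)} $\|\Pi_n(q)-JJ^*\|\le\frac14$.

{\rm(iii)} $\|b_n(q)\|\le\tau_n\s_n$.

{\rm(iv)} The map $(\theta,x)\mapsto(\theta,m_n,u_n)$ is biholomorphic from
$\D_n$ onto $\Theta\times\B_n$.
\end{prp}

In the proof, $\s,\eta,\tau,r$ carry the index of the current step.

\section{The first step}

Let $L$ be the operator $L_{\s_0}$ of Chapter~\ref{real} at $\theta_0$. For
$\zeta\in\Sigma_0$, write $L(\zeta)=L(\zeta_0)+y$ with $\zeta_0$ as in
Lemma~\ref{weak}. On the circle, $\zeta_0=0$ and $y=w$. With
$T=T(\zeta_0)\ge c|w|$, we have
\[
\|T^{1/2}L(\zeta)^{-1}T^{1/2}\|\le C .
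\]
On the cone this follows from $L(\zeta_0)\ge4\delta\om-C\s^2$ and
$|y|\le\delta\om$. On the circle it follows from Proposition~\ref{gap}. Now
\[
K_0((q,0)+\zeta)=L(\zeta)+B_1+B_2,\qquad
B_1=\bar M+\hat M+(\bar V+\hat V)\cdot q .
\]
Relative to $T$, the form $B_1$ is $O(\tau)$. The form $B_2$ has three parts.
\begin{itemize}
\item The term $q\cdot\Gamma+q^2/2$ is $O(\eta^6)$ relative to $T$, by
\eqref{vel} and $R\ge c\s^{2/3}$.
\item The term $-(\bar V+\hat V)\cdot k$ is $O(\eta^{9/2})$ relative to $T$.
\item The remainder comes from $\theta\ne\theta_0$, and from the dependence of
$c_f,e_f$ on $v$. It is $O(\s^2+\s\eta^{9/2})$ relative to
$\|\cdot\|_\xi^2\le CT/\s$.
\end{itemize}
So $B_2$ is $O(\eta^4)$ relative to $T$, and a Neumann series gives (i).

On the circle, $L+B_1$ commutes with $JJ^*$ and has this as its Riesz
projection. It acts there as $M+V\cdot q+O(\eta^5\s)$. Adding $B_2$ changes the
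resolvent by $O(\eta^4/\s)$. Hence
\begin{equation}\label{first}
\|\Pi_0-JJ^*\|\le C\eta^4,\qquad\|h_0(q)-M-V\cdot q\|\le C\eta^4\s .
\end{equation}
This proves (ii) and (iii). Claim (iv) follows from \eqref{first} by part (IV)
below, with $(m_{-1},u_{-1})=(M,V)$.

\section{The induction step}

Assume (i)--(iv) for $n$, and let $(\theta,x)\in\D_n$.

\medskip\noindent{\bf (I) Shrinking the circle.}
We have $\|h_n\|\le3\tau\s$ and
\[
Z_n=\Pi_nJh_n(J^*\Pi_nJ)^{-1}J^*\Pi_n,
\]
so $\|Z_n\|\le C\tau\s$. In particular, the spectrum of $K_n(q,0)$ inside the
circle lies within $C\tau\s$ of 0. The function
\[
K_n(q,w)^{-1}(w+Z_n)=\Pi_n+wK_n(q,w)^{-1}(1-\Pi_n)
\]
is holomorphic in $|w|\le\rho_n$. By the maximum principle it is bounded by
$A_n(1+C\tau)$. Consequently
\begin{equation}\label{ext}
\|K_n((q,0)+\zeta)^{-1}\|\le A_n(1+C\tau)/|w|
\qquad(\zeta\in\Sigma_{n+1},\ |q|\le\tfrac78r).
\end{equation}
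Here we used that points of $\Sigma_{n+1}$ with $|w|\le\rho_n$ have
$|k|\le C\s\le r/8$.

\medskip\noindent{\bf (II) Adding the shell.}
Let $|q|\le r_{n+1}<0.6\,r$, $\zeta\in\Sigma_{n+1}$ and $\xi=(q,0)+\zeta$. Put
$S=K_n(\xi)^{-1}$ and $s=\min(|w|,1)$. With $S_0=(K_n(\xi)+C)^{-1}$, we have
$S=S_0+CS_0^2+C^2S_0SS_0$. So \eqref{gard} and \eqref{ext} give
$\|S\|_{Q^*\to Q}\le C/s$.

Since $\nabla_qS=-S\Gamma S$, Cauchy's estimate bounds
$\|S\Gamma S\|_{Q^*\to Q}$ by $C/(rs)$. By \eqref{gard}, it is also at most
$Cs^{-2}(1+|w|)^{-1/2}$. Use the geometric mean of these bounds if $|w|\le1$,
and the second one otherwise. This gives
\[
\|S\Gamma S\|_{Q^*\to Q}\le C\eta^2s^{-1}(\s|w|)^{-1/2}.
\]
We introduce the norm
\[
\nm u\nm_\xi=\|u\|_\xi+\eta s^{-1}\|K_n(\xi)u\|_\xi^* .
\]
Writing $S\Gamma u=(S\Gamma S)K_nu$ and using $|w|\ge c\s$, we obtain
\begin{equation}\label{three}
\begin{gathered}
\nm Sy\nm_\xi\le Cs^{-1}\|y\|_\xi^*,\qquad
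\nm Su\nm_\xi\le C|w|^{-1}\nm u\nm_\xi,\\
\nm S\Gamma u\nm_\xi\le C\eta\,(\s|w|)^{-1/2}\nm u\nm_\xi .
\end{gathered}
\end{equation}

By \eqref{cone}, these bounds hold at $\xi+\zeta'$ for every configuration in
the shell. Adding a photon changes $K_n:Q\to Q^*$ by $O(\s)$, and changes $s$
and $\|\cdot\|_\xi$ by bounded factors. As $\s/s\le C$, the norms
$\nm\cdot\nm_{\xi+\zeta'}$ satisfy the hypothesis of Lemma~\ref{dom}. Their
direct integral is an equivalent norm on the form domain of $K_{n+1}$. From
\eqref{shell}, \eqref{cone} and \eqref{three},
\[
\nm\widetilde K^{-1}W\Psi\nm\le C\eta\s^{-1/2}\nm t^{-1}\phi_s\Psi\nm
+C\s\nm\Psi\nm\le C\eta\nm\Psi\nm .
\]
So the Neumann series for $K_{n+1}(\xi)^{-1}$ converges. Return to the Hilbert
space norm, using $\|u\|\le(1+|w|)^{-1/2}\|u\|_\xi$ and its dual. We find
\begin{equation}\label{diff}
\|K_{n+1}(\xi)^{-1}-\widetilde K(\xi)^{-1}\|\le
\frac{C\eta}{s(1+|w|)}\le\frac{C\eta}{|w|}.
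\end{equation}
With \eqref{cone} and \eqref{ext}, this proves (i) for
$A_{n+1}=A_n(1+C\tau_n)+C\eta_n$. Since $\sum\tau_n\le C\tau_0$, these
constants stay below $2A_0$.

\medskip\noindent{\bf (III) The effective matrix.}
Integrate \eqref{diff} over $|w|=\rho_{n+1}$, with and without a factor $w$.
Nonempty configurations contribute nothing to the integrals of
$\widetilde K^{-1}$, by the remark after \eqref{cone}. Hence, for
$|q|\le r_{n+1}$,
\begin{equation}\label{step}
\|\Pi_{n+1}-\Pi_n\|\le C\eta,\qquad
\|Z_{n+1}-Z_n\|+\|h_{n+1}-h_n\|\le C\eta\s .
\end{equation}
Summing the first bound gives (ii). The Schwarz lemma and Cauchy's estimate
give
\[
\|b_{n+1}\|\le(r_{n+1}/r_n)^2\tau\s+C\eta\s=(2^{-26/15}+C\tau)\tau\s .
\]
This is less than $2^{-61/60}\tau\s=\tau_{n+1}\s_{n+1}$, which proves (iii).

\medskip\noindent{\bf (IV) Tuning.}
Use $(\theta,y)$, with $y=(m_n,u_n)$, as coordinates on $\D_n$. By \eqref{step}
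and Cauchy's estimate,
\[
(m_{n+1},u_{n+1})=y+\varphi(\theta,y),\qquad|\varphi|_n\le C\tau_n,
\]
with $\varphi$ holomorphic. Moreover $|\cdot|_n\le\lambda|\cdot|_{n+1}$, where
$\lambda=2^{-3/20}$. For $y'\in\B_{n+1}$, any solution of $y+\varphi=y'$
satisfies $|y|_n\le\lambda+C\tau_n$.

On $|y|_n\le(1+\lambda)/2$, the map $\varphi$ has Lipschitz constant $C\tau_n$,
again by Cauchy's estimate. So there is exactly one solution, and it is
holomorphic in $(\theta,y')$. This proves (iv), and completes the proof of
Proposition~\ref{ind}. We note that $y'\mapsto y$ has Lipschitz constant at
most $\lambda(1+C\tau_n)$ from $|\cdot|_{n+1}$ to $|\cdot|_n$. \qed

\chapter{THE LIMIT OF THE FLOW AND PROOF OF THE MAIN THEOREMS}

\section{The limit}

\begin{prp}\label{lim}
The set $\bigcap_n\D_n$ is the graph of a holomorphic map
$x_*:\Theta\to\B_{-1}$. Suppose that $\theta=(g,p)$ is real, and that
$\hat M=\hat V=0$ at $x_*(\theta)$. Then $z=E(g,p)$, and $p$ satisfies
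\eqref{sub} with $\delta/8$ in place of $\delta$.
\end{prp}

\begin{proof}
By (IV), the fibres of $\D_n$ over $\theta$ are nested, each is relatively
compact in the preceding one, and their diameters tend to 0 geometrically. The
holomorphic sections $(m_n,u_n)=0$ therefore converge uniformly to the unique
common point.

The construction commutes with complex conjugation, so $z$ and $v$ are real for
real $\theta$. If $\hat M=\hat V=0$, then $K_n(\zeta)$ is self-adjoint for real
$\zeta\in\K$. By (i), $K_n(\zeta)+w$ is invertible for all $w\ge\rho_n$. Hence
$K_n(\zeta)\ge-\rho_n$. By (ii), $K_n(0,0)$ has an eigenvalue in
$(-\rho_n,\rho_n)$. Letting $n\to\infty$ gives $z=E(g,p)$.

Finally, the choice $\zeta=(-k,(1-\delta)|k|-v_0\cdot k)$ gives, in the limit,
$E(p-k)-E(p)\ge-(1-\delta/2)|k|$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

(a) The radial profile of $E-p^2/2$ is concave, so it is differentiable outside
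a countable set. By Proposition~\ref{irr}, it remains to consider regular
points $p\ne0$. Sort them into countably many classes. Within a class,
$\delta$, $d$ and a bound on $|p|$ are the same, and so is a constant $C_0$
with $\mu(r)\le C_0r^{3/2}$ for $r\le1$. It suffices to prove analyticity at
every $p_0$ whose radius is not isolated in its class.

Apply Chapter~\ref{cplx} at $p_0$. Choose $\s_0$ also small in terms of the
constants of the class. Let $p'$ be a member of the class near $p_0$, with
gradient $v'$. By concavity, $v'\to v_0$ as $p'\to p_0$. So the scalar
counterterms
\[
x'=(E(p_0)-E(p'),\ v_0-v')
\]
lie in $\B_{-1}$. We claim that $(g,p',x')\in\D_n$ for all $n$.

Suppose that this point lies in $\D_{n-1}$. A Weyl operator on $\F_{\s_0}$
transforms $K_n(q,0)$ into the operator $L_{\s_n}(q)$ belonging to $p'$. For
real $|q|\le r_n$, its $d$ lowest eigenvalues are $O(\eta_n^5\s_n)$, by
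Proposition~\ref{gap}(a) and \eqref{vel}. Since $\Pi_n$ has rank $d$, it
projects exactly onto these. Hence $\|h_n(q)\|\le C\eta_n^5\s_n$ for such $q$.

Taking $q=0$ bounds $m_n$. For real $|q|=\eta_nr_n$, (iii) and the Schwarz
lemma give $\|b_n\|\le\eta_n^2\tau_n\s_n$. It follows that
$r_n\|u_n\|\le C\eta_n\s_n$. So $(m_n,u_n)\in\B_n$, which proves the claim.

Thus $x_*(g,p')=x'$. The traceless parts of $x_*$ therefore vanish along a
sequence of points $p'\ne p_0$ on the ray through $p_0$, converging to $p_0$.
By the identity theorem they vanish on this ray near $p_0$. There $E$ equals
the holomorphic function $z$, by Proposition~\ref{lim}. As $E$ is radial, this
proves (a).

\medskip
(b) The first claim is Proposition~\ref{gap}(c). If $v=0$, then
$\widehat H=H(p)$, so $H(p)$ has a ground state. The converse is the theorem of
\cite{hh}; we give a short proof for our cutoffs.

Let $v\ne0$, $f=f_v$, and suppose that $H(p)\psi=E(p)\psi$ with $\|\psi\|=1$.
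Put $S=H(p-k)+|k|-E(p)\ge4\delta|k|$. By \eqref{pull},
\[
S\,(a(k)-f(k))\psi=\big(F(k)\cdot(X-v)-\tfrac12k^2f(k)\big)\psi .
\]
For small $k$, the argument for \eqref{vel} gives
$\pm e\cdot(X-v)\le C|k|^{-2/3}S$. Also $\la\psi,S\psi\ra\le C|k|$. Hence
$\|(a(k)-f(k))\psi\|\le C|k|^{-7/6}$, which is square integrable near 0.

For a finite-particle vector $\chi$, the function $\la\chi,a(k)\psi\ra$ is
square integrable, while $f$ is not. So $\la\chi,\psi\ra=0$ for all such
$\chi$, which is impossible. \qed

\section{Proof of Theorem \ref{T2}}

At a simple point, $d=1$, so $\hat M=\hat V=0$ identically. By
Proposition~\ref{lim}, $E$ is jointly analytic nearby. Nearby points are then
regular, with uniform constants.

Fix a scale $\s$ so small that Proposition~\ref{gap}(b) holds at $\theta_0$,
and that the bound in Proposition~\ref{gap}(a) is less than $\delta\s$ at all
nearby points. By continuity, $\lambda_2(L_\s)>\delta\s$ nearby, so $d=1$
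there. Thus $\mathcal U$ is open.

A regularization with $\s_{\rm ir}\le\s_0^2$ changes $K_0$ only by an
$O(\s_0^2)$ change of $c_f$ and $e_f$. This is absorbed in $B_2$. The induction
step uses only the bound on $|\kappa|$. So $E_{\rm ir}$ extends holomorphically
to the same $\Theta$, with a uniform bound. At real points $E_{\rm ir}\to E$,
since the forms converge. Vitali's theorem gives locally uniform convergence on
$\Theta$.

The preceding continuity argument shows that nearby points are simple for the
regularized model as well. In that model $f_v\in L^2$, so $\widehat H$ is
unitarily equivalent to the undressed hamiltonian.

The point $p=0$ is regular for every $g$, and $\widehat H=H(0)$ there. Its
ground state is unique by \cite{hi}; see also Chapter~\ref{zero}. For $g=0$ and
$|p|<1$,
\[
\widehat H-E=\tfrac12P_f^2+H_f-p\cdot P_f
\]
has kernel $\C\Omega$. By openness and compactness, all $|p|\le\frac12$ are
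simple for small $g$. The remaining momenta are treated in
Proposition~\ref{ball}. \qed

\section{Proof of Theorem \ref{T3} and Corollary \ref{C}}

Inequality \eqref{quad} is proved in Chapter~\ref{zero}. With Theorem~\ref{T2},
it shows that $\partial_{|p|}^2E(g,0)$ is analytic and positive on $\R$.
Together with $E(g,0)\le g^2\|G\|^2/2$, it gives the upper bounds on $m$.
Concavity gives $m\ge1$.

For the corollary, we need $\nabla E\ne0$ when $0<|p|<p_c$. Near $p=0$ this
follows from $m<\infty$. For small $g$ it holds on $0<|p|\le\frac12$, because
$E$ is $C^2$-close to $p^2/2$ there. For $|p|\ge\frac12$ it follows from
\eqref{mono} below. \qed

\chapter{APPENDIX: THE DIAMAGNETIC INEQUALITY}\label{zero}

We use the real structure of \cite{hi}. Regard one-photon functions as
transverse vector fields, and put $(\mathcal Ju)(k)=-\overline{u(-k)}$. This
conjugation commutes with $|k|$ and anticommutes with $k$, and
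$\mathcal JG_j=-G_j$. Identify $\F$ with the Gaussian $L^2$-space built on the
$\mathcal J$-real functions. Then $\Omega=1$, and
$\nabla\Psi=|k|^{1/2}a(k)\Psi$ is a Gaussian gradient. We use its chain rule,
and the fact that $\nabla\Psi=0$ a.e.\ on level sets of $\Psi$ \cite{bh}.

Let $Y=P_f+gA$. The groups generated by $P_{f,j}$ and $A_j$ act by real
rotations and translations, so they preserve positivity. By the Trotter
formula, so does $e^{isY_j}$.

Let $\Psi\in Q$ be normalized, and put $y=\la Y\ra_\Psi$. Positivity gives
\[
\big\la|\Psi|,(1-\cos sY_j)|\Psi|\big\ra\le
\big\la\Psi,(1-\cos s(Y_j-y_j))\Psi\big\ra .
\]
Dividing by $s^2$ and letting $s\to0$, we get
$\|Y_j|\Psi|\|\le\|(Y_j-y_j)\Psi\|$.

Write $\nabla\Psi=({\rm sgn}\Psi)(\alpha+i\beta)$, with $\alpha,\beta$ real for
$\mathcal J$. Then $\alpha=\nabla|\Psi|$ and
$\la H_f\ra_\Psi=\|\alpha\|^2+\|\beta\|^2$. Hence $|\Psi|\in Q$, and
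\begin{equation}\label{dia}
\la H(p)\ra_\Psi\ge\la H(0)\ra_{|\Psi|}+\tfrac12|p-y|^2+\|\beta\|^2 .
\end{equation}

Let $e$ be a unit vector. The quadratic form of $e\cdot k/|k|$ vanishes on
$\mathcal J$-real functions. So
$|\la e\cdot P_f\ra_\Psi|\le2\|\alpha\|\|\beta\|$. The inner product of
$|k|^{-1/2}e\cdot G$ with a $\mathcal J$-real function is imaginary. So
$|\la e\cdot A\ra_\Psi|\le2\beta_\kappa\|\beta\|$. Therefore
\[
\|\beta\|^2\ge\frac{|y|^2}{2D},\qquad
D=2\big(\la H(p)\ra_\Psi^{1/2}+|g|\beta_\kappa\big)^2 .
\]
Insert this in \eqref{dia} and minimize over $y$. The result is
\[
\la H(p)\ra_\Psi\ge E(0)+\frac{p^2}{2(1+D)} .
\]
A minimizing sequence for $H(p)$ now gives \eqref{quad}.

The same calculus gives uniqueness at $p=0$. The form $H(0)$ is real, so
\eqref{dia} and the Beurling--Deny criterion show that its semigroup preserves
positivity. If $L^2(S)$ is an invariant subspace, then $1_S=1_S\Omega$ lies in
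$Q$. Thus $\nabla1_S=0$, and $1_S$ is constant. By the Perron--Frobenius
theorem, the ground state is unique.

\chapter{APPENDIX: LARGE MOMENTA AT SMALL COUPLING}\label{small}

\begin{prp}\label{ball}
There is $c_*>0$ such that, for small $g\ne0$ and $b=c_*g^2$, every $p$ with
$\frac12\le|p|<1+b$ is simple.
\end{prp}

The difficulty is that forward photons cost very little energy. We therefore
measure scales by that cost instead of by $|k|$. Until part (V), constants
depend only on $\kappa$. Put $n=p/|p|$.

\medskip\noindent{\bf (I) The velocity is at most $1-b$.}
Let $a=a(G)$. Since $k\cdot G=0$,
\[
{\rm Re}\la P_f\psi,A\psi\ra=2{\rm Re}\la P_f\psi,a\psi\ra .
\]
Normal ordering $A^2$ and using $\|a\psi\|\le C\|H_f^{1/2}\psi\|$, we get
$E(0)\ge\frac12g^2\|G\|^2-Cg^4$. On the other hand, the vacuum expectation of
$H^f(p)$ with $f=xg\,p\cdot G$ and $0<x<1$ gives
\[
E(p)\le\tfrac12p^2+\tfrac12g^2\|G\|^2-2xg^2\|p\cdot G\|^2+Cx^2g^2+Cg^4 .
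\]
Fixing a small $x$, we obtain $\gamma(p)^2\le p^2-8c_*g^2$ on
$\frac12\le|p|\le2$, for some $c_*>0$. So $\gamma(p)\le1-b$ in our range.

\medskip\noindent{\bf (II) The cost of a photon.}
Let $u=p/\max(1,|p|)$. Since $\int(u\cdot G)^2/(|k|-u\cdot k)\le C$, completing
the square gives $H_f-u\cdot(P_f+gA)\ge-Cg^2$. With $E(p)\le p^2/2+Cg^2$, this
implies
\begin{equation}\label{sq}
H(p')-E(p)\ge\tfrac12(X-u)^2+u\cdot(p'-p)-Cg^2 ,
\end{equation}
where $X$ belongs to $p'$. The same holds if some photons are removed or
decoupled.

In particular, $E(p+xn)-E(p)\ge x/2-Cg^2$ for $x\ge0$. Using concavity for
$x\le\frac14$, we get
\begin{equation}\label{mono}
E(p+xn)\ge E(p)+x/4\qquad(x\ge0).
\end{equation}
We have $|p-k|\ge|p|-n\cdot k$. So \eqref{lip}, \eqref{mono} and radial
symmetry give $E(p-k)\ge E(p)-(1-b)(n\cdot k)_+$. Therefore
\begin{equation}\label{cost}
E\big(p-\textstyle\sum k_i\big)+\sum|k_i|\ge E(p)+\sum\nu(k_i),\qquad
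\nu(k):=|k|-(1-b)(n\cdot k)_+ .
\end{equation}
We use this $\nu$ to define the cutoffs. Put $y=\nu/|k|\in[b,1]$. Then
$1-(n\cdot k/|k|)^2\le2y$, and polar coordinates give
\[
I_1=\int_{\nu\le\s}\frac{|G|^2}\nu\le C\min\Big(\log\frac1b,\frac\s b\Big),
\qquad
I_2=\int_{\nu\le\s}\frac{(n\cdot G)^2}\nu\le C\s\log\frac1b .
\]

\medskip\noindent{\bf (III) A gap at every scale.}
Here we do not dress. Let $\e_g=|g|\log^{1/2}(1/|g|)$, and let $E_\s$ be the
bottom of the spectrum of $H_\s$. By \eqref{low},
\begin{equation}\label{low2}
E_\s(p')\ge E(p')-C\e_g^2\s\qquad\text{for all }p'.
\end{equation}
For a shell $\s'<\nu\le\s$, write $H_{\s'}(p)-E(p)=\widetilde L+W$, where the
shell is decoupled in $\widetilde L$. Then
$W=-g\,{\rm Re}\,X\cdot A_s+\frac12g^2A_s^2$, with $X$ the velocity operator of
$\widetilde L$.

By \eqref{cost} and \eqref{low2},
$T:=\widetilde L+\s\ge\sum\nu(k_i)+\s/2$. Thus
\[
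\|A_s\Psi\|^2\le CI_1\la T\ra_\Psi,\qquad
\|n\cdot A_s\Psi\|^2\le CI_2\la T\ra_\Psi .
\]
By \eqref{sq}, $(X-u)^2\le C(1+g^2/\s)T$. Splitting $X=u+(X-u)$, we find
\begin{equation}\label{form2}
\pm W\le C\big[|g|(I_2/\s)^{1/2}+|g|I_1^{1/2}(1+|g|\s^{-1/2})+g^2I_1\big]T
\le C\e_gT .
\end{equation}

Let $\ell(\s)=\min\{(\lambda_2(H_\s(p))-E(p))/\s,\frac12\}$. For $\s\ge\Lambda$
the operator $H_\s$ is free, and $\ell=\frac12$ by \eqref{cost} and
\eqref{low2}. As in \eqref{rec},
\[
\ell(\s/2)\ge\min\{2\ell(\s),\tfrac12\}-C\e_g .
\]
Hence, for all dyadic $\s$,
\begin{equation}\label{gap2}
\lambda_2(H_\s(p))\ge E(p)+\s/4 .
\end{equation}

Next take $\s'=0$. By \eqref{form2}, some configuration satisfies
$E_\s(p-k)+\om\le E(p)+C\e_g\s$. By \eqref{cost} and \eqref{low2}, it has
$|k|\le C\s/b$, and $E_\s(p-2k)+2\om\ge E(p)-C\e_g\s$. Concavity gives
\[
E_\s(p)\le2E_\s(p-k)-E_\s(p-2k)+k^2 .
\]
So, for all $\s$ that are small in terms of $g$,
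\begin{equation}\label{close}
|E_\s(p)-E(p)|\le C\e_g\s .
\end{equation}
This holds at all points of our range on the ray through $p$, with the same
$\nu$.

\medskip\noindent{\bf (IV) Differentiability.}
Suppose that $E$ is not differentiable at $p$. By radial symmetry and
concavity,
\[
E(p+xn)=E(p)+\bar vx-j|x|+o(x)\qquad\text{with }j>0 .
\]
We may take $|p|>\frac12$, since $|p|=\frac12$ is already known to be simple.
Let $R=\s/j$, $L=H_\s(p)-E(p)$ and $\Gamma=n\cdot X-\bar v$. For small $\s$,
\eqref{low2} at $p\pm Rn$ gives $\pm R\,\Gamma\le L+3\s$.

By \eqref{gap2} and \eqref{close}, Lemma~\ref{pert} applies with $d=1$ and
$B=\pm(R/K)\Gamma$, for a large constant $K$. The first-order terms cancel when
the two signs are added. Using \eqref{close} at $p\pm Rn/K$, we obtain
\[
2\s/K\le C(K^{-2}+\e_g)\s+o(\s).
\]
This is false if $K$ is large and $g$ is small.

\medskip\noindent{\bf (V) Simplicity.}
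Now Chapter~\ref{real} applies at $p$, with the present $\nu$ and with
constants depending on $g$. Suppose that $d(p)\ge2$. By
Proposition~\ref{gap}(a), \eqref{undress} and \eqref{vel}, the two lowest
eigenvalues of $H_\s(p)$ then differ by $o(\s)$. This contradicts \eqref{gap2}
and \eqref{close}. So $d(p)=1$. By Proposition~\ref{irr}, $p$ is regular, and
by Proposition~\ref{gap}(c) it is simple. \qed

\begin{thebibliography}{99}
\bibitem{ah} A. Abdesselam, D. Hasler, Analyticity of the ground state energy
for massless Nelson models, arXiv:1008.4628.
\bibitem{bcfs} V. Bach, T. Chen, J. Fr\"ohlich, I. M. Sigal, The renormalized
electron mass in non-relativistic quantum electrodynamics, J. Funct. Anal. 243
(2007), 426--535.
\bibitem{bfs} V. Bach, J. Fr\"ohlich, I. M. Sigal, Renormalization group
analysis of spectral problems in quantum field theory, Adv. Math. 137 (1998),
205--298.
\bibitem{bdh} M. Ballesteros, D.-A. Deckert, F. H\"anle, Analyticity of
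resonances and eigenvalues and spectral properties of the massless spin-boson
model, arXiv:1801.04021.
\bibitem{bh} N. Bouleau, F. Hirsch, Dirichlet Forms and Analysis on Wiener
Space, de Gruyter, 1991.
\bibitem{ch1} T. Chen, Operator-theoretic infrared renormalization and
construction of dressed 1-particle states in non-relativistic QED, ETH
Dissertation 14203, 2001.
\bibitem{ch2} T. Chen, Infrared renormalization in non-relativistic QED and
scaling criticality, J. Funct. Anal. 254 (2008), 2555--2647.
\bibitem{cfp} T. Chen, J. Fr\"ohlich, A. Pizzo, Infraparticle scattering states
in nonrelativistic quantum electrodynamics II. Mass shell properties, J. Math.
Phys. 50 (2009), 012103.
\bibitem{ffs} J. Faupin, J. Fr\"ohlich, B. Schubnel, Analyticity of the
self-energy in total momentum of an atom coupled to the quantized radiation
field, arXiv:1308.2504.
\bibitem{fr} J. Fr\"ohlich, On the infrared problem in a model of scalar
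electrons and massless, scalar bosons, Ann. Inst. H. Poincar\'e A 19 (1973),
1--103.
\bibitem{fp} J. Fr\"ohlich, A. Pizzo, Renormalized electron mass in
nonrelativistic QED, arXiv:0908.1858.
\bibitem{fu} S. Futakuchi, The effective mass of the Pauli--Fierz electron: a
cutoff-independent lower bound and the breakdown of mass renormalization,
arXiv:2610.34125.
\bibitem{ge} C. G\'erard, On the existence of ground states for massless
Pauli--Fierz Hamiltonians, Ann. Henri Poincar\'e 1 (2000), 443--459.
\bibitem{hh} D. Hasler, I. Herbst, Absence of ground states for a class of
translation invariant models of non-relativistic QED, arXiv:math-ph/0702096.
\bibitem{hs1} D. Hasler, O. Siebert, Ground states for translationally
invariant Pauli--Fierz models at zero momentum, arXiv:2007.01250.
\bibitem{hs2} D. Hasler, O. Siebert, Ground states for infrared renormalized
translation-invariant non-relativistic QED, arXiv:2207.09559.
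\bibitem{hi} F. Hiroshima, Fiber Hamiltonians in the non-relativistic quantum
electrodynamics, arXiv:math-ph/0607014.
\bibitem{pi} A. Pizzo, One-particle (improper) states in Nelson's massless
model, Ann. Henri Poincar\'e 4 (2003), 439--486.
\end{thebibliography}

\end{document}
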